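\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\A}{{\mathcal A}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}

\title[Limits of reflectionless spaces]{Limits of spaces of reflectionless Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\RR_0(K)$ be the space of Jacobi matrices that are reflectionless on a compact set $K$ and have no spectrum elsewhere. We prove the conjecture of Poltoratski and Remling that, for $|K|>0$, we have $\RR_0(K_n)\to\RR_0(K)$ precisely when $K_n\to K$ in Hausdorff distance and in measure. More generally, we find all limits of spaces $\RR_0(K_n)$ with $|K_n|$ bounded below. They are described by the bound $\cos(\pi\theta/2)$ on the reflection coefficient, where $\theta$ is the limiting density of the sets $K_n$.
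\end{abstract}
\maketitle

\section{Introduction}
This paper answers a question of Poltoratski and Remling \cite{PR}: how does the space of reflectionless Jacobi matrices with a given spectrum depend on that spectrum? We adopt their setting. A \textit{Jacobi matrix} is an operator
\[
(Ju)(n)=a(n)u(n+1)+a(n-1)u(n-1)+b(n)u(n)
\]
on $\ell^2(\Z)$, with bounded coefficients $a(n)\ge0$, $b(n)\in\R$. We write $\J$ for the set of these operators and put $\J_R=\{J\in\J:\|J\|\le R\}$. Convergence in $\J$ refers to the metric
\[
d(J,J')=\sum_{n\in\Z}2^{-|n|}\left(|a(n)-a'(n)|+|b(n)-b'(n)|\right),
\]
in which $\J_R$ is compact. Let $g_n(z)=\langle\delta_n,(J-z)^{-1}\delta_n\rangle$. We call $J$ \textit{reflectionless} on $B\subset\R$, and write $J\in\RR(B)$, if $\Re g_n=0$ almost everywhere on $B$ for every $n$. For a compact set $K\subset\R$ (always non-empty in what follows), consider the compact space
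\[
\RR_0(K)=\{J\in\RR(K):\sigma(J)\subset K\}.
\]

Let $h$ denote Hausdorff distance, in $\R$ as well as in $\J_R$, and let $|\cdot|$ be Lebesgue measure. It is conjectured in \cite{PR} that the metric $h(\RR_0(K),\RR_0(K'))$ generates the same topology as
\[
\delta(K,K')=h(K,K')+|K\Delta K'|.
\]
By \cite[Theorem 1.6]{PR}, convergence of the spaces implies convergence in $\delta$. The converse is proved there under an additional hypothesis on the limit set $K$: for every $J\in\RR_0(K)$, the measure $\rho$ of the Herglotz function $H=-1/g_0$ has no singular continuous part. This hypothesis can fail, even for Widom sets; see Nazarov--Volberg--Yuditskii \cite{NVY} and Li \cite{Li}. The topology of these spaces was studied further in \cite{Remtop}, which we know through the account in \cite{FR}, and, for finite gap canonical systems, in \cite{FR} itself. We are not aware of later progress on the conjecture. Our first result settles it.

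\begin{Theorem}\label{T1}
Let $K\subset[-R,R]$ be compact, with $|K|>0$. Then, for all sequences of compact sets $K_n\subset[-R,R]$,
\begin{equation}\label{conj}
h(\RR_0(K_n),\RR_0(K))\to0\quad\Longleftrightarrow\quad\delta(K_n,K)\to0.
\end{equation}
If $|K|=0$, the same statement holds if and only if $K$ is a single point or has no isolated points.
\end{Theorem}

Positive measure is the standing assumption in the main part of \cite{PR}. The last sentence of Theorem \ref{T1} corrects a remark at the end of \cite[Section 1]{PR}, where \eqref{conj} is asserted for all null sets.

Theorem \ref{T1} accounts for only some of the limits of the spaces $\RR_0(K_n)$, since $K_n$ need not have a subsequence that converges in $\delta$. Let us write
\[
K_n\to(K,\theta)
\]
if $h(K_n,K)\to0$ and $\chi_{K_n}\to\theta$ in the weak-$*$ topology of $L^\infty(\R)$. Every sequence of compact subsets of $[-R,R]$ has a subsequence that converges in this sense. The limit satisfies $0\le\theta\le\chi_K$, and all such pairs occur (see Section 5).

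To describe the corresponding operators, we use the half line $m$ functions $m_\pm$ of $J$, normalized as in Section 2, and the absolute value
\[
r_J(x)=\left|\frac{m_+(x)+\overline{m_-(x)}}{m_+(x)+m_-(x)}\right|
\]
of the \textit{reflection coefficient}; see \cite{Remref} for background. We have $0\le r_J\le1$, and $J\in\RR(B)$ precisely when $r_J=0$ almost everywhere on $B$. Define
\[
\RR_0(K,\theta)=\left\{J\in\J:\sigma(J)\subset K,\ \ r_J\le\cos\frac{\pi\theta}{2}\ \text{almost everywhere}\right\}.
\]
Thus $\RR_0(K,\chi_K)=\RR_0(K)$. Here is our main result.

\begin{Theorem}\label{T2}
Let $K_n\subset[-R,R]$ be compact, with $\liminf|K_n|>0$. The spaces $\RR_0(K_n)$ converge in Hausdorff distance if and only if $K_n\to(K,\theta)$ for some pair $(K,\theta)$. In this case,
\[
\lim_{n\to\infty}\RR_0(K_n)=\RR_0(K,\theta),
\]
and this limit determines $K$ and $\theta$.
\end{Theorem}

This identifies the pulled back metric up to uniform equivalence.

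\begin{Corollary}\label{C1}
Fix $R,c>0$. On the compact sets $K\subset[-R,R]$ with $|K|\ge c$, the metric $h(\RR_0(K),\RR_0(K'))$ is uniformly equivalent to
\[
\delta_*(K,K')=h(K,K')+\sup_{x\in\R}\left|\int_{-\infty}^x(\chi_K-\chi_{K'})\,dt\right|.
\]
\end{Corollary}

One cannot use $\delta$ here, as two disjoint, finely interlaced sets of density $1/2$ show. The results above follow from a statement about individual operators, which needs no assumption on $|K_n|$.

\begin{Theorem}\label{T3}
Let $K_n\subset[-R,R]$ be compact, with $K_n\to(K,\theta)$.\\
(a) If $J_n\in\RR_0(K_n)$ and $J_n\to J$, then $J\in\RR_0(K,\theta)$.\\
(b) Let $J\in\RR_0(K,\theta)$, and suppose that no isolated point of $K$ is a multiple eigenvalue of $J$; this is automatic unless $\theta=0$ almost everywhere. Then there are $J_n\in\RR_0(K_n)$ with $J_n\to J$. They can be chosen so that their measures $\rho_n$ have no singular part on $K_n$.
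\end{Theorem}

For $\theta=\chi_K\ne0$, part (b) removes the hypothesis on the singular continuous part from \cite[Theorems 1.7, 1.8]{PR}. Part (a) should be compared with Remling's inequality $r_J\le\limsup r_{J_n}$ \cite[Theorem 1.2]{Remref}, which in our situation gives no information on the set where $\theta<1$.

The condition on eigenvalues in (b) is sharp; see Proposition \ref{Psharp}. So if $\theta=0$ and $K$ has isolated points, the limit need not be all of $\RR_0(K,0)$. We do not list the smaller limits that can then occur, and we do not obtain rates of convergence.

We also extend the theorem on periodic approximation, \cite[Theorem 1.1]{PR}, which is the case $\theta=\chi_B$ of the following.

\begin{Theorem}\label{T4}
Let $J\in\J$, and let $\theta:\R\to[0,1]$ be measurable with bounded support. Then $r_J\le\cos(\pi\theta/2)$ almost everywhere if and only if there is a norm bounded sequence of periodic Jacobi matrices $J_n\to J$ with $\chi_{\sigma(J_n)}\to\theta$ in the weak-$*$ topology. In particular,
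\begin{equation}\label{band}
\max\ \limsup_{n\to\infty}|\sigma(J_n)|=\frac2\pi\int_\R\arccos r_J(x)\,dx,
\end{equation}
where the maximum is over all norm bounded periodic sequences $J_n\to J$.
\end{Theorem}

The argument of \cite[Theorem 1.2]{PR} now gives a stronger conclusion.

\begin{Corollary}\label{C2}
If $\varphi:\J\to\J$ is continuous, preserves spectra and commutes with the shift, then $r_{\varphi(J)}\le r_J$ almost everywhere, for all $J\in\J$.
\end{Corollary}

Let us indicate how Theorem \ref{T3}(b) is proved. A Jacobi matrix is described by $H$ and a splitting $\rho=\nu_++\nu_-$ into half line spectral measures. For operators in $\RR_0(K_n)$, absolutely continuous mass has to be shared equally, while a point mass in a gap may go to either side. So we must approximate $H$ while keeping the mass on $K_n$ asymptotically below $2\nu_+$ and $2\nu_-$. In \cite{PR}, this is done by direct estimates near each point mass of $\rho$. We instead compose $m_\pm$ with a strict contraction of the upper half plane. This removes all singular parts at once and lowers the reflection coefficient. We then paste together explicit local solutions that put just the right amount of mass on $K_n$.

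Section 2 collects what we need about spectral data and proves Theorem \ref{T3}(a). Section 3 contains the construction just outlined. In Section 4, we prove Theorems \ref{T1}, \ref{T2}, \ref{T3}(b) and Corollary \ref{C1}, apart from the case $\theta=0$. Section 5 deals with periodic operators, and Section 6 with $\theta=0$.

\section{Spectral data and reflection coefficients}
We begin with standard material, for which we refer to \cite[Section 2]{PR}, \cite[Sections 2, 5]{Remac} and \cite[Chapter 2]{Teschl}. A Herglotz function $F:\C^+\to\C^+$ has finite, non-zero boundary values almost everywhere. Its \textit{Krein function} is $\pi^{-1}\arg F(x)\in[0,1]$. If Herglotz functions converge locally uniformly to a Herglotz function, then their Krein functions converge weak-$*$ in $L^\infty$, and their representing measures converge when tested against $C_c(\R)$. Unless stated otherwise, convergence of such objects is meant in these senses. Relations between boundary values are understood to hold almost everywhere.

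Fix $R$, and put $L=R+1$, $I=(-L,L)$. Let $X$ be the compact metrizable space of measurable functions $\xi:I\to[0,1]$, with the weak-$*$ topology. Each $\xi\in X$ is the restriction to $I$ of the Krein function of
\begin{equation}\label{Hxi}
H_\xi(z)=(z+L)\exp\left(\int_I\frac{\xi(t)\,dt}{t-z}\right)=z-b_\xi+\int\frac{d\rho_\xi(t)}{t-z}.
\end{equation}
Here $\rho_\xi$ is a finite measure on $[-L,L]$, and $H_\xi$ and $\rho_\xi$ depend continuously on $\xi$.

For $J\in\J_R$, let $\nu_+$ be the spectral measure of the vector $a(0)\delta_1$ for the restriction of $J$ to $n\ge1$. Let $\nu_-$ be that of $a(-1)\delta_{-1}$ for the restriction to $n\le-1$. Put
\[
m_+(z)=\int\frac{d\nu_+(t)}{t-z},\qquad m_-(z)=z-b(0)+\int\frac{d\nu_-(t)}{t-z}.
\]
Then $H=-1/g_0=m_++m_-$ equals $H_\xi$ for a unique $\xi\in X$, and $\rho=\rho_\xi=\nu_++\nu_-$. The \textit{spectral data} $D(J)=(\xi,\nu_+)$ depend continuously on $J\in\J_R$.

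The zeros of the sequence $a$, if any, cut $J$ into \textit{blocks}, each of which has only simple eigenvalues. We call the block containing $n=0$ the \textit{central block}. Central blocks are in one-to-one correspondence with their spectral data, and every pair $(\xi,\nu_+)$ with $0\le\nu_+\le\rho_\xi$ comes from a central block. By compactness, if $J_n,J\in\J_R$ and $D(J_n)\to D(J)$, then the coefficients of $J_n$ converge to those of $J$ throughout the central block of $J$.

The bounded components of $K^c$ are the \textit{gaps} of $K$. We say that $\xi\in X$ is \textit{adapted} to $K\subset[-R,R]$ if $\xi=1$ to the left of $K$, $\xi=0$ to the right of $K$, and on each gap $(a,b)$ we have $\xi=\chi_{(\mu,b)}$ for some $\mu\in[a,b]$. By \eqref{Hxi}, $1/H_\xi$ then continues holomorphically through $K^c$. Moreover, the part of $\rho_\xi$ outside $K$ consists of point masses at those $\mu$ that are interior to their gaps.

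\begin{Lemma}\label{Linv}
Let $K\subset[-R,R]$ be compact. If $\sigma(J)\subset K$, then $\xi$ is adapted to $K$. Conversely, let $\xi$ be adapted to $K$, and let $\rho_\xi=\nu_++\nu_-$, with positive measures $\nu_\pm$ that have no common point mass outside $K$. Then there is a $J$ with $\sigma(J)\subset K$ and $D(J)=(\xi,\nu_+)$.
\end{Lemma}
\begin{proof}
The first claim holds because $g_0$ is strictly increasing on each gap, positive to the left of $K$ and negative to the right of $K$.

For the converse, let $B$ be the central block with the given data. The supports of $\nu_\pm$ can accumulate only in $K$, so $\sigma_{\rm ess}(B)\subset K$. Suppose that $Bu=xu$ with $u\ne0$, $x\notin K$. If $u(0)\ne0$, then $g_0=-1/H_\xi$ has a pole at $x$. If $u(0)=0$, then $a(0)u(1)=-a(-1)u(-1)\ne0$, so $x$ is a point mass of both $\nu_+$ and $\nu_-$. Both are impossible, and thus $\sigma(B)\subset K$. Fill the remaining sites, if any, with $1\times1$ blocks whose entries lie in $K$.
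\end{proof}

For $p,q\in\C^+\cup\R$ with $p+q\ne0$, put $r(p,q)=|p+\overline q|/|p+q|$, so that $r_J=r(m_+,m_-)$. We have
\begin{equation}\label{trans}
1-r(p,q)^2=\frac{4\Im p\,\Im q}{|p+q|^2}.
\end{equation}
This shows that $r(p,q)$ is unchanged if the same linear fractional map from $SL(2,\R)$ is applied to $p$ and $-q$. (This group action is also a key tool in \cite{FR,Remref}.)

Write $r(p,q)=\cos(\pi\tau/2)$ and $\arg(p+q)=\pi\eta$, with $\tau,\eta\in[0,1]$. The numbers $2\Im p/|p+q|$ and $2\Im q/|p+q|$ have arithmetic mean $\sin\pi\eta$ and geometric mean $\sin(\pi\tau/2)$. Hence
\begin{equation}\label{means}
\frac\tau2\le\eta\le1-\frac\tau2,\qquad 2\min\{\Im p,\Im q\}=\psi(\eta,\tau)\,|p+q|,
\end{equation}
where
\[
\psi(\eta,\tau)=\sin\pi\eta-\sqrt{\sin^2\pi\eta-\sin^2(\pi\tau/2)}.
\]
The function $\psi$ is continuous on the triangle in \eqref{means}, $0\le\psi\le1$, and $\psi(1/2,1)=1$.

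It is well known that $J\in\RR(B)$ if and only if $r_J=0$ on $B$, that is, $\xi=1/2$ and $\Im m_+=\Im m_-$ on $B$; see \cite[Section 2]{PR}. If some $a(n-1)=0$, then one of $m_\pm$ is rational, so $r_J\equiv1$. Such a $J$ is indeed not reflectionless on any set of positive measure, since $a(n)^2g_{n+1}=(z-b(n))^2g_n+z-b(n)$. In particular,
\begin{equation}\label{irred}
J\in\RR_0(K,\theta),\ \theta\ne0\quad\Longrightarrow\quad a(n)>0\text{ for all }n.
\end{equation}

Bounds on $r_J$ can be turned into linear conditions on Krein functions. For real $s\ne0$, let $\xi_s$ be the Krein function of the Herglotz function
\[
\frac1{s-m_+}-\frac1{s+m_-}=\frac{m_++m_-}{(s-m_+)(s+m_-)}.
\]

\begin{Lemma}\label{Lkrein}
Let $\theta:\R\to[0,1]$ be measurable. Then $r_J\le\cos(\pi\theta/2)$ if and only if $\theta/2\le\xi_s\le1-\theta/2$ for all rational $s\ne0$.
\end{Lemma}
\begin{proof}
For almost every $x$, the numbers $p=m_+(x)$, $q=m_-(x)$ are finite, $p+q\ne0$, and neither $p$ nor $-q$ is a non-zero rational. For such $x$,
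\[
\sin\pi\xi_s(x)=\frac{\lambda\Im p+\lambda^{-1}\Im q}{|p+q|},\qquad\lambda=\frac{|s+q|}{|s-p|}.
\]
By \eqref{trans}, this is at least $(1-r_J(x)^2)^{1/2}$. It suffices to show that this lower bound is the infimum over $s$, and by continuity we may use real $s$. If $p,q\in\C^+$, the functions $\Im p/|s-p|^2$ and $\Im q/|s+q|^2$ of $s$ both have integral $\pi$. So they agree at some $s$, and there the bound is attained. If $p$ is real, let $s\to p$, and if $q$ is real, let $s\to-q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
We have $J_n\to J$ strongly and $h(K_n,K)\to0$, so $\sigma(J)\subset K$; compare \cite[Proposition 3.1(b)]{PR}. By Lemma \ref{Lkrein}, the Krein functions $\xi_{n,s}$ of $J_n$ satisfy $\chi_{K_n}/2\le\xi_{n,s}\le1-\chi_{K_n}/2$. They converge to $\xi_s$, so $\theta/2\le\xi_s\le1-\theta/2$. Apply the Lemma again.
\end{proof}

The next proof uses Krein functions similar to those from \cite[Section 4]{PR}.

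\begin{Lemma}\label{Linj}
Let $K\subset[-R,R]$ be compact and $0\le\theta\le\chi_K$. The set $D(\RR_0(K,\theta))$ is non-empty and determines $K$ and $\theta$.
\end{Lemma}
\begin{proof}
Given $x\in K$, let $\xi=1-\theta/2$ to the left of $x$ and $\xi=\theta/2$ to the right of $x$. This function is adapted to $K$, and $\rho_\xi(K^c)=0$. Lemma \ref{Linv} with $\nu_\pm=\rho_\xi/2$ gives a $J$ with $\sigma(J)\subset K$ and $r_J=|\cos\pi\xi|=\cos(\pi\theta/2)$. Moreover, $x$ lies in the support of the measure of $g_0$. Otherwise $\xi$ would be non-decreasing with values in $\{0,1\}$ near $x$, whereas $\xi\ge1/2$ on the left and $\xi\le1/2$ on the right.

So, as $J$ ranges over $\RR_0(K,\theta)$, the largest $r_J$ is $\cos(\pi\theta/2)$, and the union of the supports of the measures of $g_0$ is $K$. Both $r_J$ and $g_0$ are determined by $D(J)$.
\end{proof}

Finally, we use the Toda flow to dispose of common point masses.

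\begin{Lemma}\label{Ltoda}
The operators for which $\nu_+$ and $\nu_-$ have no common point mass are dense in $\RR_0(K,\theta)$.
\end{Lemma}
\begin{proof}
Let $J\in\RR_0(K,\theta)$, and solve $\dot J=[P,J]$ with $J(0)=J$, where
\[
(Pu)(n)=a(n)u(n+1)-a(n-1)u(n-1).
\]
Then $J(t)=U(t)JU(t)^*$, with unitary $U$ solving $\dot U=PU$; see \cite[Chapter 12]{Teschl}. Since $\dot a(n)=a(n)(b(n+1)-b(n))$, the decomposition into blocks is preserved. Both functions $w=\pm m_\pm$ solve
\[
\dot w=2\left(w^2+(z-b(0))w+a(0)^2\right).
\]
So they evolve by a common linear fractional map, which is entire in $z$ and lies in $SL(2,\R)$ for real $z$. This gives the known fact that $r_{J(t)}=r_J$ \cite[Propositions 1.3, 1.4]{Remref}; if $a$ has a zero, both sides are simply $1$. Thus $J(t)\in\RR_0(K,\theta)$.

A common point mass of $\nu_\pm$ at time $t$ gives two half line eigenvectors. These can be combined into an eigenvector $u$ of the central block of $J(t)$ with $u(0)=0$. Up to scalars, the central block has at most countably many eigenvectors, and each of them evolves by $\dot u=Pu$. At a time when $u(0)=0$, the eigenvalue equation gives $a(0)u(1)=-a(-1)u(-1)\ne0$, so $\dot u(0)=2a(0)u(1)\ne0$. Hence these times are isolated for each eigenvector, and only countably many $t$ have to be avoided. Let $t\to0$ through the others.
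\end{proof}

\section{Controlling the mass on $K_n$}
In this section, we fix compact sets $K_n\subset[-R,R]$ with $\chi_{K_n}\to\theta$. The conditions that $\RR_0(K_n)$ imposes outside $K_n$ will be ignored until Section 4. For $0<k<1$, let
\[
X_k=\{\eta\in X:|\eta-1/2|\le k/2\},\qquad X^\circ=\bigcup_{0<k<1}X_k.
\]
Consider pairs $(\eta,\alpha)$, where $\eta\in X$ and $\alpha$ is a finite positive measure on $[-R,R]$. They form a metrizable space. Let $\A_n$ be the set of pairs with
\[
\eta\in X^\circ,\qquad\eta=\frac12\ \text{ on }K_n,\qquad d\alpha\ge\frac1{2\pi}\chi_{K_n}|H_\eta|\,dx.
\]
Let $\A$ be the set of limits of sequences $(\eta_n,\alpha_n)\in\A_n$. It consists of the pairs whose distance to $\A_n$ tends to zero, so $\A$ is closed. Our goal is:

\begin{Proposition}\label{Pmain}
Let $J\in\J_R$ satisfy $r_J\le\cos(\pi\theta/2)$, and let $\xi,\nu_\pm$ be as in Section 2. Then $(\xi,\alpha)\in\A$ for some $\alpha$ with $\alpha\le\nu_+$ and $\alpha\le\nu_-$.
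\end{Proposition}

We need two classical facts, whose short proofs we include.

\begin{Lemma}\label{Lui}
Fix $0<k<1$. For $\eta\in X_k$, the measure $\rho_\eta$ is absolutely continuous. The functions $|H_\eta|$, $\eta\in X_k$, are uniformly integrable on $I$, and $\eta\mapsto|H_\eta|$ is continuous on $X_k$ if the norm of $L^1(I)$ is used on both sides.
\end{Lemma}
\begin{proof}
Let $v(z)=\int_I(\eta(t)-1/2)(t-z)^{-1}\,dt$. Then
\[
|H_\eta|=|z^2-L^2|^{1/2}|e^v|,\qquad|\Im v|\le k\pi/2.
\]
Fix $1<\ell<1/k$. We have $\cos(\ell k\pi/2)|e^v|^\ell\le\Re e^{\ell v}$. The right-hand side is a positive harmonic function, so
\[
\int_\R\frac{\Re e^{\ell v(x+iy)}}{1+x^2}\,dx\le\pi\Re e^{\ell v(i+iy)}\le\pi e^{\ell L}.
\]
Thus $H_\eta(\cdot+iy)$ is bounded in $L^\ell(-2L,2L)$, uniformly in $\eta\in X_k$ and $0\le y\le1$. This proves the first two claims. If $\eta_j\to\eta$ in $L^1$, and hence in $L^2$, then the boundary values of the functions $v$ converge in $L^2$. So $|H_{\eta_j}|\to|H_\eta|$ in measure, and by uniform integrability in $L^1(I)$.
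\end{proof}

\begin{Lemma}\label{Lcomp}
Let $F_n\to F$ and $G_n\to G$, all of these being Herglotz functions. Suppose that the Krein functions of $F_n$ and $G_n$ agree on an open interval $U$. Then $F_n/G_n$ and $F/G$ continue holomorphically through $U$ and are positive there, and $F_n/G_n\to F/G$ locally uniformly on $U$.
\end{Lemma}
\begin{proof}
The imaginary part of $\ln F_n-\ln G_n$ is bounded by $\pi$ in absolute value and vanishes on $U$. By reflection, these functions extend to $\C^+\cup U\cup\C^-$ with the same bound. They converge on $\C^+$, so by normal families they converge locally uniformly on the whole domain.
\end{proof}

The next lemma is the heart of the construction. The functions $\Phi$ in its proof are modeled on the one used by Pommerenke \cite{Pom} to compute the analytic capacity of subsets of the line.

\begin{Lemma}[The Pasting Lemma]\label{Lpaste}
Let $0<k<1$, and let $\tau,\eta\in X$ satisfy
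\[
1-\tau\le k(1-\theta),\qquad\tau/2\le\eta\le1-\tau/2
\]
on $I$. Then
\begin{equation}\label{paste}
\left(\eta,\ \frac1{2\pi}\chi_{[-R,R]}\,\psi(\eta,\tau)\,|H_\eta|\,dx\right)\in\A.
\end{equation}
\end{Lemma}
\begin{proof}
Write $\tau=1-\gamma(1-\theta)$ with a measurable $\gamma:I\to[0,k]$, and put $\tau_n=1-\gamma(1-\chi_{K_n})$. Then $1-k\le\tau_n\le1$, $\tau_n=1$ on $K_n$, and $\tau_n\to\tau$. The function
\[
\Phi_n(z)=\exp\left(\frac12\int_I\frac{\tau_n(t)\,dt}{t-z}\right)
\]
maps $\C^+$ into the open first quadrant, and $\arg\Phi_n=\pi\tau_n/2$ on $I$. For $s>0$, introduce the Herglotz functions
\[
P_{n,s}=\frac1{s-\Phi_n},\qquad Q_{n,s}=\frac{-1}{s+\Phi_n},\qquad G_{n,s}=P_{n,s}+Q_{n,s}=\frac{2\Phi_n}{s^2-\Phi_n^2}.
\]
Let $\eta_{n,s}$ be the Krein function of $G_{n,s}$. Define $\Phi,P_s,Q_s,G_s,\eta_s$ in the same way, starting from $\tau$. These are the limits of the previous objects as $n\to\infty$. Since $|Q_{n,s}|\le1/s$, we also have
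\begin{equation}\label{Qconv}
\Im Q_{n,s}\to\Im Q_s\quad\text{weak-$*$ in }L^\infty(\R).
\end{equation}

By the invariance of $r$, we have on $I$ that
\[
r(P_{n,s},Q_{n,s})=r(\Phi_n,\Phi_n)=\cos(\pi\tau_n/2).
\]
Also, $\Im Q_{n,s}\le\Im P_{n,s}$, because $|s+\Phi_n|\ge|s-\Phi_n|$. So \eqref{means} gives
\begin{equation}\label{model}
\frac{\tau_n}2\le\eta_{n,s}\le1-\frac{\tau_n}2,\qquad\psi(\eta_{n,s},\tau_n)\,|G_{n,s}|=2\Im Q_{n,s}
\end{equation}
on $I$, and the same holds without the index $n$.

Now let $s(x)>0$ be a step function, constant on each of finitely many intervals that partition $I$. Put
\[
\zeta_n(x)=\eta_{n,s(x)}(x),\qquad\zeta(x)=\eta_{s(x)}(x).
\]
We first prove \eqref{paste} for $\zeta$ in place of $\eta$. Clearly $\zeta_n\to\zeta$. By \eqref{model}, $\zeta_n\in X_k$ and $\zeta_n=1/2$ on $K_n$. Let
\[
f_n=\psi(\zeta_n,\tau_n)|H_{\zeta_n}|,\qquad f=\psi(\zeta,\tau)|H_\zeta|.
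\]
Since $\psi(1/2,1)=1$, the pair $(\zeta_n,(2\pi)^{-1}\chi_{[-R,R]}f_n\,dx)$ belongs to $\A_n$. So it is enough to show that $f_n\to f$ weakly in $L^1(I)$.

Let $U$ be the interior of an interval of the partition, and let $s$ be the value of the step function there. On $U$, \eqref{model} says that
\[
f_n=2\left|\frac{H_{\zeta_n}}{G_{n,s}}\right|\Im Q_{n,s},\qquad f=2\left|\frac{H_\zeta}{G_s}\right|\Im Q_s.
\]
The quotients converge locally uniformly on $U$, by Lemma \ref{Lcomp}. Together with \eqref{Qconv}, this gives weak convergence on compact subsets of $U$. By Lemma \ref{Lui}, the functions $f_n\le|H_{\zeta_n}|$ are uniformly integrable, so small neighborhoods of the finitely many endpoints contribute uniformly little. This proves \eqref{paste} for $\zeta$.

It remains to approximate the given $\eta$ by such functions $\zeta$. For almost every $x\in I$, we have $\Phi(x)\in\C^+$, because $\tau\ge1-k$. Hence
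\[
\eta_s(x)=\frac1\pi\arg\frac{2\Phi(x)}{s^2-\Phi(x)^2}
\]
is continuous in $s>0$. It tends to $1-\tau(x)/2$ as $s\to0$ and to $\tau(x)/2$ as $s\to\infty$. Given $\epsilon>0$, the sets $\{x:|\eta_s(x)-\eta(x)|<\epsilon\}$, with $s>0$ rational, therefore cover $I$ up to a null set. Choose finitely many of them that cover all but measure $\epsilon$, make them disjoint, and approximate them in measure by finite unions of intervals. This produces step functions $s(x)$ for which $\|\zeta-\eta\|_1$ is arbitrarily small.

All these $\zeta$ lie in $X_k$, as does $\eta$. By Lemma \ref{Lui} and because $\psi$ is bounded and continuous, $\psi(\zeta,\tau)|H_\zeta|\to\psi(\eta,\tau)|H_\eta|$ in $L^1(I)$ as $\|\zeta-\eta\|_1\to0$. Since $\A$ is closed, \eqref{paste} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmain}]
Let $c(w)=(w-i)/(w+i)$. A direct calculation gives
\[
r(p,q)=\frac{|c(p)-\overline{c(q)}|}{|1-c(p)c(q)|}.
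\]
For $0<\lambda<1$, define bounded Herglotz functions $p_\lambda,q_\lambda$ by
\[
c(p_\lambda)=\lambda\,c(m_+),\qquad c(q_\lambda)=\lambda\,c(m_-).
\]
For $|u|\le1$, we have $|1-u|/|1-\lambda^2u|\le2/(1+\lambda^2)$. Therefore
\[
r(p_\lambda,q_\lambda)\le k\,r_J,\qquad k=\frac{2\lambda}{1+\lambda^2}<1.
\]
Define $\tau_\lambda\in X$ by $r(p_\lambda,q_\lambda)=\cos(\pi\tau_\lambda/2)$. By our hypothesis and the concavity of the sine,
\[
\sin\frac{\pi(1-\tau_\lambda)}2\le k\sin\frac{\pi(1-\theta)}2\le\sin\frac{\pi k(1-\theta)}2,
\]
so $1-\tau_\lambda\le k(1-\theta)$.

Let $\xi_\lambda\in X$ be the Krein function of $p_\lambda+q_\lambda$, restricted to $I$. By \eqref{means}, the Pasting Lemma applies to $\tau_\lambda,\xi_\lambda$ and shows that $(\xi_\lambda,\alpha_\lambda)\in\A$, where
\[
d\alpha_\lambda=\frac1\pi\chi_{[-R,R]}\left|\frac{H_{\xi_\lambda}}{p_\lambda+q_\lambda}\right|\min\{\Im p_\lambda,\Im q_\lambda\}\,dx.
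\]

Now let $\lambda\to1$. Then $p_\lambda\to m_+$ and $q_\lambda\to m_-$, so $p_\lambda+q_\lambda\to H$. It follows that $\xi_\lambda\to\xi$ and $H_{\xi_\lambda}\to H$. By Lemma \ref{Lcomp} with $U=I$, the quotient in the last formula tends to $1$ uniformly on $[-R,R]$. The representing measures $\pi^{-1}\Im p_\lambda\,dx$ and $\pi^{-1}\Im q_\lambda\,dx$ converge to $\nu_+$ and $\nu_-$, respectively. (If $m_+\equiv0$, then $p_\lambda$ is a constant that tends to $0$, and this is still true.) So the $\alpha_\lambda$ stay bounded, and any limit point $\alpha$ satisfies $\alpha\le\nu_\pm$. Since $\A$ is closed, $(\xi,\alpha)\in\A$.
\end{proof}

\section{The spaces $\RR_0(K,\theta)$}
On the level of spectral data, the approximation theorem holds without exceptions.

\begin{Theorem}\label{Tdata}
Let $K_n\subset[-R,R]$ be compact, $K_n\to(K,\theta)$, and $J\in\RR_0(K,\theta)$. Then there are $J_n\in\RR_0(K_n)$ such that $D(J_n)\to D(J)$ and $\rho_n$ has no singular part on $K_n$.
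\end{Theorem}

We must make the Krein functions from Section 3 adapted to $K_n$. Let $E\subset[-R,R]$ be compact, and let $\eta\in X$ equal $1/2$ on $E$. Denote by $\eta^E$ the unique function that is adapted to $E$, equals $1/2$ on $E$, and has the same integral as $\eta$ over each gap of $E$. This averaging on gaps is taken from \cite[Section 3]{PR}. The next lemma develops an argument from \cite[Lemma 5.3]{PR}, where the constant $1/2$ takes the place of $\eta$.

\begin{Lemma}\label{Lrearr}
If $\eta\in X^\circ$ and $\eta=1/2$ on $E$, then
\[
\chi_E\,d\rho_{\eta^E}\le\frac1\pi\chi_E|H_\eta|\,dx.
\]
\end{Lemma}
\begin{proof}
For $\min E\le t\le\max E$, let $W(t)=\int_{\min E}^t(\eta-\eta^E)$. Then $W=0$ on $E$. On a gap, $W$ increases up to the jump $\mu$ of $\eta^E$ and then decreases. Hence $0\le W(t)\le\operatorname{dist}(t,E)$.

Fix $x\in E$, $y>0$, and put $\kappa(t)=(t-x)/((t-x)^2+y^2)$. By \eqref{Hxi},
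\[
\ln\left|\frac{H_{\eta^E}(x+iy)}{H_\eta(x+iy)}\right|=\int_I(\eta^E-\eta)\kappa\,dt.
\]
The integrand is non-positive to the left and to the right of $E$. In between, we integrate by parts and use that $\kappa'\le y^{-2}\chi_{(x-y,x+y)}$. This yields
\begin{equation}\label{ratio}
\ln\left|\frac{H_{\eta^E}(x+iy)}{H_\eta(x+iy)}\right|\le\int_{\min E}^{\max E}W\kappa'\,dt\le\frac1{y^2}\int_{x-y}^{x+y}\operatorname{dist}(t,E)\,dt.
\end{equation}
At a point of density of $E$, the right-hand side tends to $0$ as $y\to0$. So $|H_{\eta^E}|\le|H_\eta|$ almost everywhere on $E$, which is the claim for the absolutely continuous part.

For the singular part, we use Poltoratski's theorem \cite{Pol} in the following form. If $\rho,\rho'$ are finite positive measures and $\rho'\perp\rho_s$, then for $\rho_s$-almost every $x$,
\[
\lim_{y\to0+}\ \int\frac{d\rho'(t)}{t-x-iy}\bigg/\int\frac{d\rho(t)}{t-x-iy}=0,
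\]
and the denominator tends to infinity. By Lemma \ref{Lui}, this applies to $\rho'=\rho_\eta$ and $\rho=\rho_{\eta^E}$. So the left-hand side of \eqref{ratio} tends to $+\infty$ at $\rho_s$-almost every point. The right-hand side is at most $1$ for every $x\in E$, and thus $\rho_s(E)=0$.
\end{proof}

\begin{Lemma}\label{Lweak}
Suppose that $h(K_n,K)\to0$, $\eta_n=1/2$ on $K_n$, and $\eta_n\to\xi$ in $X$, where $\xi$ is adapted to $K$. Then $\eta_n^{K_n}\to\xi$.
\end{Lemma}
\begin{proof}
To the left of $K_n$, the $L^1$ norm of $\eta_n^{K_n}-\eta_n$ is
\[
\int_{-L}^{\min K_n}(1-\eta_n)\,dt\to\int_{-L}^{\min K}(1-\xi)\,dt=0,
\]
and the part to the right of $K_n$ is similar. So it suffices to show that the primitives $W_n$, defined as in the previous proof, tend to zero uniformly.

If not, then along a subsequence there are gaps $(a_n,b_n)$ of $K_n$, with jumps $\mu_n$, such that $W_n(\mu_n)=\int_{a_n}^{\mu_n}\eta_n\ge\epsilon>0$. We may assume that $a_n\to a$ and $b_n\to b$. Then $(a,b)$ is a gap of $K$, on which $\xi=\chi_{(\mu,b)}$ for some $\mu$. It follows that $\mu_n=b_n-\int_{a_n}^{b_n}\eta_n\to\mu$, and thus $W_n(\mu_n)\to\int_a^\mu\xi=0$. This is a contradiction.
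\end{proof}

The last ingredient lets us distribute the point masses in the gaps.

\begin{Lemma}\label{Lsigns}
Let $\omega_n,\omega_\pm$ be finite positive measures on $[-R,R]$ with $\omega_n\to\omega=\omega_++\omega_-$. If $\omega_+$ and $\omega_-$ have no common point mass, then $\chi_{S_n}\omega_n\to\omega_+$ for suitable Borel sets $S_n$.
\end{Lemma}
\begin{proof}
The set of all limits of sequences $\chi_{S_n}\omega_n$ is closed. It contains $\chi_S\omega$ whenever $\omega(\partial S)=0$, and hence, by regularity, for every Borel set $S$.

Take a finite partition of $[-R,R]$ into intervals. There is a Borel set $S$ with $\omega(S\cap U)=\omega_+(U)$ for each of these intervals $U$. Indeed, include the point masses of $\omega_+$, exclude those of $\omega_-$, and use the intermediate value theorem for the continuous part of $\omega$. As the mesh tends to zero, $\chi_S\omega\to\omega_+$.
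\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdata}]
We have to show that the distance from $D(J)$ to the set of data of the admissible $J_n$ tends to zero. By Lemma \ref{Ltoda}, we may assume that $\nu_\pm$ have no common point mass. It is also enough to produce $J_n$ along a subsequence of any given subsequence.

Proposition \ref{Pmain} gives $(\eta_n,\alpha_n)\in\A_n$ with $\eta_n\to\xi$ and $\alpha_n\to\alpha\le\nu_\pm$. Put $\xi_n=\eta_n^{K_n}$ and $\rho_n=\rho_{\xi_n}$. By Lemmas \ref{Linv} and \ref{Lweak}, $\xi_n\to\xi$, so $\rho_n\to\nu_++\nu_-$. Write
\[
\rho_n=2\beta_n+\omega_n,\qquad\beta_n=\frac12\chi_{K_n}\rho_n.
\]
Then $\omega_n$ is a pure point measure on the gaps of $K_n$. By Lemma \ref{Lrearr}, $\beta_n$ is absolutely continuous and $\beta_n\le\alpha_n$. On a subsequence, $\beta_n\to\beta\le\nu_\pm$, and thus
\[
\omega_n\to(\nu_+-\beta)+(\nu_--\beta).
\]
Both summands are positive, and they have no common point mass. By Lemma \ref{Lsigns}, there are sets $S_n$ with $\chi_{S_n}\omega_n\to\nu_+-\beta$. Define
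\[
\nu_{n,+}=\beta_n+\chi_{S_n}\omega_n,\qquad\nu_{n,-}=\beta_n+\chi_{S_n^c}\omega_n.
\]
These measures add up to $\rho_n$ and have no common point mass. So Lemma \ref{Linv} gives a $J_n$ with $\sigma(J_n)\subset K_n$ and $D(J_n)=(\xi_n,\nu_{n,+})$. Since $\xi_n=1/2$ on $K_n$ and $\nu_{n,\pm}$ have the same absolutely continuous part, $J_n\in\RR_0(K_n)$. Finally, $(\xi_n,\nu_{n,+})\to(\xi,\nu_+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b) when all $a(n)>0$]
The central block is all of $J$, so the operators from Theorem \ref{Tdata} converge to $J$. By \eqref{irred}, this covers the case $\theta\ne0$, and it also shows that all eigenvalues of $J$ are then simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In a compact metric space, $h(\Omega_n,\Omega)\to0$ precisely if every accumulation point of a sequence $J_n\in\Omega_n$ lies in $\Omega$ and every point of $\Omega$ is the limit of such a sequence. So if $K_n\to(K,\theta)$ with $\theta\ne0$, then $\RR_0(K_n)\to\RR_0(K,\theta)$ by Theorem \ref{T3}.

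Conversely, suppose that $\RR_0(K_n)\to\Omega$. If $K_n\to(K,\theta)$ along a subsequence, then Theorems \ref{T3}(a) and \ref{Tdata} show that
\begin{equation}\label{Dlimit}
D(\Omega)=D(\RR_0(K,\theta)).
\end{equation}
By Lemma \ref{Linj}, $\Omega$ determines $(K,\theta)$, so the whole sequence converges to this pair. Note that this paragraph used no assumption on $|K_n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $|K|>0$]
Since
\[
|K_n\Delta K|=|K|+\int_{-R}^R\chi_{K_n}(1-2\chi_K)\,dx,
\]
we have $\delta(K_n,K)\to0$ if and only if $K_n\to(K,\chi_K)$. If this holds and $|K|>0$, then $\RR_0(K_n)\to\RR_0(K)$ by Theorem \ref{T2}. The other implication follows, for every $K$, from \eqref{Dlimit} with $\Omega=\RR_0(K,\chi_K)$ and Lemma \ref{Linj}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We must show that for any two sequences $K_n,K_n'$ of such sets, one of the two distances tends to zero if and only if the other does. By passing to subsequences, we may assume that $K_n\to(K,\theta)$ and $K_n'\to(K',\theta')$. The primitives of the characteristic functions then converge uniformly, so $\delta_*(K_n,K_n')\to0$ precisely if $(K,\theta)=(K',\theta')$. By Theorem \ref{T2}, this is also the condition for $h(\RR_0(K_n),\RR_0(K_n'))\to0$.
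\end{proof}

\section{Approximation by periodic operators}
Let $K\subset[-R,R]$ be compact and $0\le\theta\le\chi_K$. Divide $[-R,R]$ into $n$ closed intervals of equal length. In the interior of each such interval $U$ that meets $K$, choose a non-degenerate closed interval whose length is within $n^{-2}$ of $\int_U\theta$. The union $P_n$ of these satisfies $P_n\to(K,\theta)$.

By \cite{Bogat,Pehers,Totik}, an arbitrarily small change of the endpoints turns a finite union of disjoint non-degenerate compact intervals into a set $P$ for which all $J\in\RR_0(P)$ are periodic, with $\sigma(J)=P$. So we may assume that the $P_n$ have this property.

\begin{proof}[Proof of Theorem \ref{T4}]
Suppose that $r_J\le\cos(\pi\theta/2)$. Take $K=[-R,R]$ so large that it contains $\sigma(J)$ and the support of $\theta$, and let $P_n$ be as above. Since $K$ has no isolated points, Theorem \ref{T3}(b) gives $J_n\in\RR_0(P_n)$ with $J_n\to J$. (For $\theta=0$, this relies on Section 6.)

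Conversely, a periodic $J_n$ belongs to $\RR_0(\sigma(J_n))$. Pass to a subsequence on which the spectra converge in Hausdorff distance and apply Theorem \ref{T3}(a).

Thus the weak-$*$ limit points of $\chi_{\sigma(J_n)}$ are bounded by $(2/\pi)\arccos r_J$. This function has bounded support and is itself such a limit, and \eqref{band} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Choose $J_n\to J$ as in Theorem \ref{T4}, with $\theta=(2/\pi)\arccos r_J$. The $\varphi(J_n)$ are periodic, have the same spectra as the $J_n$, and converge to $\varphi(J)$. So the other half of Theorem \ref{T4} gives $r_{\varphi(J)}\le\cos(\pi\theta/2)=r_J$.
\end{proof}

\section{Limits of measure zero}
The space $\RR_0(K,0)=\{J:\sigma(J)\subset K\}$ contains operators with several blocks, and Theorem \ref{Tdata} only sees the central one. We will join blocks with the help of the following well known fact about finite Jacobi matrices.

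\begin{Lemma}\label{Lglue}
Let $B_1,B_2$ be finite blocks with disjoint spectra. Then $B_1\oplus B_2$ is a limit of single blocks with spectrum $\sigma(B_1)\cup\sigma(B_2)$.
\end{Lemma}
\begin{proof}
Let $N_j$ be the size of $B_j$, and let $\mu_j$ be the spectral measure of its first basis vector. Put $q(x)=\det(x-B_1)$ and $\mu_\epsilon=\mu_1+\epsilon^2q^{-2}\mu_2$. The map $f\mapsto(f,\epsilon f/q)$ is unitary from $L^2(\mu_\epsilon)$ onto $L^2(\mu_1)\oplus L^2(\mu_2)$ and commutes with multiplication by $x$.

The orthonormal polynomials of $\mu_\epsilon$ arise by the Gram--Schmidt procedure from $x^j$ ($0\le j<N_1$), followed by $x^jq/\epsilon$ ($0\le j<N_2$). As $\epsilon\to0+$, the images of these vectors converge to the basis consisting of the $(x^j,0)$, followed by the $(0,x^j)$. Since the Gram--Schmidt procedure is continuous, the Jacobi matrix of $\mu_\epsilon$ converges to $B_1\oplus B_2$.
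\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b) when some $a(n)=0$]
Here $\theta=0$. Fix $N$. We claim that there are $J'$ with $\sigma(J')\subset K$ whose central block contains the sites $-N,\dots,N$ and whose restriction to these sites is as close as we wish to that of $J$.

Consider the finitely many blocks of $J$ that meet $[-N,N]$. Each has an end site and is determined by the spectral measure of that site. If a block is infinite, replace this measure by a nearby probability measure on a finite subset of its support. We obtain a finite block, and any prescribed number of coefficients, counted from the end site, has changed arbitrarily little.

By hypothesis, an isolated point of $K$ belongs to the spectrum of at most one of the blocks. The other eigenvalues can be moved slightly within $K$, keeping their weights, so we can make the spectra of our finite blocks pairwise disjoint. Join the blocks by repeated use of Lemma \ref{Lglue}, and fill the remaining sites with $1\times1$ blocks from $K$. This proves the claim.

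Theorem \ref{Tdata}, applied to $J'$, gives operators in $\RR_0(K_n)$ whose measures $\rho_n$ have no singular part on $K_n$ and whose restrictions to $[-N,N]$ converge to that of $J'$. Since $N$ was arbitrary, the distance from $J$ to the set of such operators tends to zero as $n\to\infty$.
\end{proof}

The condition on eigenvalues cannot be weakened.

\begin{Proposition}\label{Psharp}
Let $x$ be an isolated point of a compact set $K\subset[-R,R]$, with $K\ne\{x\}$. There are compact sets $K_n\subset[-R,R]$ with $K_n\to(K,0)$ such that no accumulation point of a sequence $J_n\in\RR_0(K_n)$ has $x$ as a multiple eigenvalue.
\end{Proposition}
\begin{proof}
Choose finite sets $F_n\subset K$ with $h(F_n,K)\to0$ and a point $y\in K\setminus\{x\}$. Let
\[
K_n=F_n\cup\left([y-1/n,y+1/n]\cap[-R,R]\right).
\]
Since $|K_n|>0$, every $J_n\in\RR_0(K_n)$ consists of a single block, by \eqref{irred}, and so has simple eigenvalues. Let $f$ be continuous, with $f(x)=1$ and $f=0$ near $K\setminus\{x\}$. For large $n$, $f(J_n)$ has rank at most one. If $J_n\to J$ on a subsequence, then $f(J_n)\to f(J)$ strongly, so $f(J)$ has rank at most one as well.
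\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $|K|=0$]
The implication from left to right in \eqref{conj} was proved in Section 4 for every $K$. The right-hand side now says that $K_n\to(K,0)$. If $K$ has no isolated points, then Theorem \ref{T3} gives $\RR_0(K_n)\to\RR_0(K)$. If $K$ is a single point, then so is $\RR_0(K)$, and Theorem \ref{T3}(a) suffices.

In all other cases, take $x$ and $K_n$ from Proposition \ref{Psharp}. Then $\delta(K_n,K)\to0$, but the operator with $a\equiv0$, $b\equiv x$ lies in $\RR_0(K)$ and is not a limit of operators from $\RR_0(K_n)$.
\end{proof}

\end{document}
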